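\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\F}{{\mathbb F}}
\newcommand{\DY}{{\mathrm{DY}}}
\newcommand{\RT}{{\mathrm{RT}}}
\newcommand{\DPW}{{\mathrm{DPW}}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Skew Hadamard difference sets from polynomials]{Inequivalence of skew Hadamard difference sets from polynomials and power sums modulo the characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{skew Hadamard difference set, Paley difference set, Dickson polynomial, Ree-Tits spread}

\begin{abstract}
Three families of skew Hadamard difference sets in $\F_{3^m}$ arise from Dickson polynomials and the Ree-Tits spreads. Ding, Wang and Xiang, and later Ding, Pott and Wang, conjectured that these sets are inequivalent to one another and to the Paley difference sets. This was known for $m=5,7$ by computer. We prove inequivalence to the Paley difference sets for every odd $m>7$, and both conjectures in full for all but finitely many $m$. We also determine, in every odd characteristic, the two-to-one polynomials of a given degree whose value sets are equivalent to the set of squares, provided that the extension degree is large. The invariant we use is the ideal annihilated by the first nonvanishing power sums of the set.
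\end{abstract}
\maketitle

\section{Introduction}
A subset $D$ of a finite abelian group $G$ is a \emph{difference set} if all nonzero elements of $G$ occur equally often as differences of elements of $D$. It is \emph{skew Hadamard} if $D$, $-D$ and $\{0\}$ partition $G$. Two subsets $D,D'$ are \emph{equivalent} if $D'=L(D)+b$ for an automorphism $L$ of $G$ and some $b\in G$. The classical example is the Paley difference set $P$ of nonzero squares in $\F_q$, where $q\equiv3\pmod4$.

It was long believed that there are no other abelian examples. Ding and Yuan \cite{DY} found the first ones. Two more families were found by Ding, Wang and Xiang \cite{DWX} and by Ding, Pott and Wang \cite{DPW}.

\begin{theorem}[\cite{DY,DWX,DPW}]\label{known}
Let $q=3^m$ with $m$ odd, $\alpha=3^{(m+1)/2}$ and $u=\pm1$. Each of the following polynomials $g$ permutes $\F_q$, and $g(P)$ is a skew Hadamard difference set, denoted as on the left:
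\begin{align*}
\DY(u)&:\quad g=x^5+ux^3-x,\\
\RT(u)&:\quad g=x^{2\alpha+3}+ux^\alpha-x,\\
\DPW(u)&:\quad g=x^7-ux^5-x^3-ux\qquad(3\nmid m).
\end{align*}
\end{theorem}

The original constructions have a parameter in $\F_q^*$, but up to equivalence they give only these six sets \cite{DWX,DPW}. For $m=5,7$, computer calculations show that these sets and $P$ are pairwise inequivalent \cite[Section 3.2]{DPW}. The same was conjectured for all odd $m>7$, in \cite[Section 4]{DWX} for the five sets then known and in \cite[Section 3.2]{DPW} for all seven.

Such questions are hard because the $p$-ranks and Smith normal forms of the associated designs depend only on $q$. Muzychuk \cite{Mu} proved inequivalence for his difference sets in groups of order $q^3$. Momihara \cite{Mo} reduced triple intersection numbers modulo a prime, and so lifted computer results on some Feng-Xiang difference sets \cite{FX} to infinitely many extension fields. His invariant needs an element of $\F_p\setminus\{0,1\}$, and his argument needs a starting example in a proper subfield. In Problem (3) of \cite{Mo} he asked whether the sets of Theorem~\ref{known}, among others, are inequivalent to $P$.

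In this paper, we answer this question for the three families and prove the two conjectures for all large $m$.

\begin{theorem}\label{paley}
For every odd $m>7$, none of the sets in Theorem~\ref{known} is equivalent to $P$.
\end{theorem}

\begin{theorem}\label{mutual}
Let $m$ be odd and sufficiently large. Suppose that $D'=L(D)+b$, where $D,D'$ are sets from Theorem~\ref{known} and $L$ is an automorphism of $(\F_q,+)$. Then $D$ and $D'$ come from the same polynomial, $b=0$, and $L$ is a field automorphism.
\end{theorem}

Thus the multiplier group of each set is the Galois group of $\F_q$. Our third theorem is not tied to a particular family. Call $\varphi\in\F_q[x]$ \emph{two-to-one} if it takes the value $0$ once on $\F_q$ and each of its other values twice. The polynomials $g(x^2)$ above are examples. So are the planar polynomials from which skew Hadamard difference sets and Paley type partial difference sets are constructed in \cite{WQWX}. We write $P$ for the set of nonzero squares also when $q\equiv1\pmod 4$.

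\begin{theorem}\label{general}
For each $d$ there is an $m_0(d)$ with the following property. Let $p$ be any odd prime, $q=p^m$ with $m\ge m_0(d)$, and let $\varphi\in\F_q[x]$ be two-to-one of degree $d$. Then $\varphi(\F_q)\setminus\{0\}$ is equivalent to $P$ if and only if $\varphi=A(h^2)$, where $h\in\F_q[x]$ and $A\in\F_q[x]$ is an additive polynomial permuting $\F_q$.
\end{theorem}

In particular, if $p\nmid d$, we obtain $P$ only when $\varphi$ is a constant times a square.

The paper is organized as follows. Section~\ref{pre} defines the invariant and computes it for the three families. Section~\ref{main} proves the three theorems, with no use of a computer. Section~\ref{end} lists what remains open.

\section{Preliminaries on power sums}\label{pre}
Let $q=p^m>3$ be odd and $e=(p-1)/2$. The additive maps $\F_q\to\overline{\F}_p$ form a vector space $\mathcal L$ over $\overline{\F}_p$. If $\rho$ generates the Galois group of $\F_q$, then the maps $y_j=\rho^j$, $j\in\mathbb Z/m\mathbb Z$, are a basis. We regard the indices $j$ as \emph{sites} on a circle. A \emph{form} is a homogeneous element of the symmetric algebra $\overline{\F}_p[y_0,\dots,y_{m-1}]$ of $\mathcal L$. A \emph{word} is a string $k$ of digits $0,\dots,p-1$. Its \emph{weight} is its digit sum, and $y^k=\prod y_j^{k_j}$.

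For $D\subseteq\F_q^*$, let $f_D$ be $1$ on $D$, $0$ at $0$, and $-1$ elsewhere. For a form $F$ of degree $em$, put
\[
\Theta_D(F)=\sum_{y\in\F_q}f_D(y)F(y).
\]
A form $F$ is \emph{null} for $D$ if $\Theta_D(FG)=0$ for every form $G$ of complementary degree. If $D'=L(D)$, then $\Theta_{D'}(F)=\Theta_D(F\circ L)$. Hence
\begin{equation}\label{inv}
F\text{ is null for }L(D)\iff F\circ L\text{ is null for }D.
\end{equation}

A monomial of degree less than $(p-1)m$ sums to zero over $\F_q$, and $y_j^p$ is, as a function, another variable. Since $f_P=(y_0\cdots y_{m-1})^e$, we get $\sum f_P(y)F(y)=0$ when $\deg F<em$, and
\begin{equation}\label{Pnull}
F\text{ is null for }P\iff F\in(y_0^{e+1},\dots,y_{m-1}^{e+1}).
\end{equation}

From now until Section~\ref{arb}, let $p=3$, let $m>7$, and let $D$ be a set from Theorem~\ref{known}. We take $\rho(x)=x^3$ for $\DY$ and $\DPW$, and $\rho(x)=x^\alpha$ for $\RT$. Table~\ref{tab} defines operators $T_0,T_1,T_2$, acting on the right, on a space whose basis vectors have \emph{levels} $0,1,2$. The table is for $u=1$. In general, every image of level $1$ is multiplied by $u$. Note that $T_k$ raises the level by $k-1$. For a word $w$, let $T_w$ be the product of the operators of its digits.

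\begin{table}[ht]
\caption{The operators for $u=1$. Images not listed are zero.}\label{tab}
\small
\[
\begin{array}{|c|l|l|l|}\hline
&\DY&\RT&\DPW\\\hline
\text{level }0&a&r_0&[0],[2]\\
\text{level }1&b,c&r_1&[1],[3],[5]\\
\text{level }2&d&r_2&[4],[6]\\\hline
T_0&b,c\mapsto a&r_1\mapsto r_0&[1]\mapsto[0]\\
&d\mapsto c&r_2\mapsto r_1&[4]\mapsto[1]\\\hline
T_1&a\mapsto-a&r_0\mapsto-r_0&[0]\mapsto[2]-[0],\quad[2]\mapsto-[2]\\
&c\mapsto c&r_1\mapsto r_1&[1]\mapsto-[1],\quad[3]\mapsto[3]-[1]\\
&&r_2\mapsto r_2&[5]\mapsto-[3],\quad[6]\mapsto[4]\\\hline
T_2&a\mapsto b&r_0\mapsto r_1&[0]\mapsto-[1]-[3],\quad[2]\mapsto[1]+[5]\\
&b\mapsto d&r_1\mapsto r_2&[1]\mapsto[4],\quad[3]\mapsto-[4],\quad[5]\mapsto[6]\\\hline
\end{array}
\]
\end{table}

The next proof uses the carry sequences of Hollmann and Xiang \cite{HX}. These were used in \cite{DWX,DPW} to prove inequalities for digit sums. Here we need the cases of equality, together with their coefficients.

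\begin{proposition}\label{trace}
For every word $k\ne11\cdots1$ of length $m$ and weight at most $m$,
\[
\sum_{y\in\F_q}f_D(y)y^k=\pm\operatorname{tr}T_k,
\]
where the sign does not depend on $k$. In particular, the sum is zero if the weight is less than $m$, and $\Theta_D$ vanishes on monomials with an exponent greater than $2$.
\end{proposition}

\begin{proof}
Since $g$ is a permutation, the sum equals $\sum_xx^{(q-1)/2}\prod_j\rho^j(g(x))^{k_j}$. A monomial $x^E$ in the product contributes $-1$ if $E\equiv(q-1)/2\pmod{q-1}$, and $0$ otherwise. If $E=\sum E_j3^j$ with $E_j\ge0$, this congruence holds exactly when there are integers $c_j$, indexed modulo $m$, with
\begin{equation}\label{carry}
E_j+c_j=1+3c_{j+1}.
\end{equation}
These carries are unique, and $0\le2c_j<\max_i E_i$.

\emph{The families $\DY$ and $\DPW$.} Let $n=\deg g$, and first let $u=1$. Then $g^2$ is, respectively,
\[
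x^{10}-x^8-x^6+x^4+x^2,\qquad x^{14}+x^{12}-x^{10}-x^4+x^2.
\]
By \eqref{carry}, we are summing over closed walks on the states $[0],\dots,[n-1]$. A step from $[c]$ to $[c']$ with digit $k$ has as coefficient that of $x^{1+3c'-c}$ in $g^k$. For $\DPW$, assign levels as in Table~\ref{tab}. For $\DY$, give $[0],\dots,[4]$ the levels $0,1,1,1,2$.

Inspection of $1,g,g^2$ shows that a step with digit $k$ raises the level by at most $k-1$. So a closed walk has weight at least $m$, with equality only if every step attains this bound. For $\DPW$, these steps are those of the table. For $\DY$, they are those of the table in the basis $a=[0]$, $b=[1]+[3]$, $c=[1]$, $d=[4]$, together with an isolated loop at $[2]$, which affects only the word $11\cdots1$.

For general $u$, the coefficient of $x^E$ in $g^k$ acquires the factor $u^{(nk-E)/2}$. By \eqref{carry}, a closed walk of weight $m$ acquires $u^{(n-1)m/2}u^{\sum c_j}$. Apart from the isolated loop, $c_j$ is odd exactly at level $1$. This proves the formula.

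\emph{The family $\RT$.} Put $x_j=\rho^j(x)$, so that $x_j^3=x_{j+2}$. After a shift of indices, the product is
\[
\prod_j(x_j^2x_{j+1}+ux_j-x_{j-1})^{k_j}.
\]
Consider the terms using $x_j^2x_{j+1}$ exactly $n_j\le2$ times and linear terms in $x_j$ exactly $l_j$ times. Their total coefficient is $\prod k_j!$ times the coefficient of $\prod v_j^{k_j}$ in
\begin{equation}\label{gen}
\prod_j\frac{v_j^{n_j}(uv_j-v_{j+1})^{l_j}}{n_j!\,l_j!}.
\end{equation}
The carry equations now read $2n_j+n_{j-1}+l_j+c_{j-2}=1+3c_j$. Take $(s,t)=(n_{j-1}+c_{j-2},c_{j-1})$ as the state. A step $(n,l)$ leads to $(t+n,c)$, where $3(c-n)=s+l-n-1$. Let $\epsilon=1$ if $s\ge2$ and $t\ge1$, and let $\epsilon=0$ otherwise. Put $w=s+t-2\epsilon$. With primes for the new state,
\[
n+l-1-(w'-w)=2(c-n+\epsilon'-\epsilon).
\]
The right side is nonnegative. Indeed, $c<n$ forces $(s,l,n,c)=(0,0,2,1)$, so $\epsilon=0$ and $\epsilon'=1$. If $c=n$ and $\epsilon=1$, then $n\ge1$ and $\epsilon'=1$. So again the weight is at least $m$, and for weight $m$ every step has $c-n=\epsilon-\epsilon'$.

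Consider a closed walk of such steps. A state with $\epsilon=0$ is either $(1,1)$, or is $(t,0)$ and follows a state $(s,t)$ with $\epsilon=0$. So it is $O=(0,0)$, $A=(1,1)$ or $B=(1,0)$. A step with $n=2$ from a state with $\epsilon=1$ leads to some $(s,2)$ with $s\ge3$. This can be followed only by $(4,2)$, which has no successor. Hence the only state with $\epsilon=1$ is $C=(2,1)$. With $v=v_j$ and $v'=v_{j+1}$, the steps and their factors in \eqref{gen}, modulo $3$ and $v^3$, are
\begin{gather*}
OO:\ uv-v',\qquad OA:\ -uv^2v'-vv'^2,\qquad OC:\ -v^2,\\
AB:\ 1,\qquad BO:\ 1,\qquad BA:\ uv^2-vv',\\
CC:\ v,\qquad CA:\ -v^2-uvv'-v'^2.
\end{gather*}
Record the exponent of $v'$ as a subscript on the new state, and include the factor $k!$. The digits then act as follows:
\[
\begin{array}{c|ccccccc}
&O_0&O_1&A_0&A_1&A_2&B_0&C_0\\\hline
0&-O_1&0&B_0&0&0&O_0&-A_2\\
1&uO_0-A_2&-O_1&0&B_0&0&-A_1&C_0-uA_1\\
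2&uA_1+C_0&A_2-uO_0&0&0&-B_0&-uA_0&A_0
\end{array}
\]
The vectors $r_0=O_1$, $r_1=uA_2-O_0$ and $r_2=-uA_1-uB_0-C_0$ span an invariant subspace with the action of Table~\ref{tab}. On the quotient, each digit maps each of $\langle B_0\rangle$ and $\langle O_0,A_0,A_1\rangle$ into the other. As $m$ is odd, the quotient contributes nothing to the trace.
\end{proof}

Taking $y^k=y_0$ shows that the elements of $D$ sum to zero, as do those of $P$. Since $3\nmid|D|$, the translation in any equivalence between these sets is zero.

\section{Null forms modulo the characteristic}\label{main}
In all three families $T_{222}=0$, and $T_{22}$ has rank one. Write $T_{22}=\psi\xi$, with a column $\psi$ and a row $\xi$. Up to sign, $\xi$ is $d$, $r_2$ or $[4]+[6]$, and $\psi$ takes the coefficient of $a$, $r_0$ or $[2]$.

A \emph{segment} is a run of consecutive sites. On polynomials in its variables, define a functional by $\theta(y^w)=\xi T_w\psi$, with value zero if an exponent exceeds $2$. Only words descending from level $2$ to level $0$ contribute. A form $F$ is \emph{null on the segment} if all the \emph{tests} $F\mapsto\theta(Fy^w)$ vanish on it. The number of visits to level $1$ has the parity of $\sum jw_j$ plus a constant. So the substitution $y_j\mapsto u^jy_j$ reduces computations on a segment to the case $u=1$.

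Cut the circle into segments by deleting pairs of adjacent sites. Let $\Pi$ be the product of the squares of the deleted variables, and let $\bar F$ be $F$ with these variables set to zero. By Proposition~\ref{trace},
\begin{equation}\label{factor}
\Theta_D(F\Pi)=\pm(\theta\otimes\cdots\otimes\theta)(\bar F).
\end{equation}
Thus, if $F$ is null for $D$, every product of tests, one for each segment, vanishes on $\bar F$.

\subsection{Inequivalence to the Paley difference sets}
\begin{lemma}\label{quad}
{\rm(i)} There is an absolute constant $C_0$ such that, if a quadratic form $Q$ of rank at most $3$ is null on a segment, then $y_i^2$ has coefficient zero in $Q$ at every site $i$ at distance at least $C_0$ from the ends.

{\rm(ii)} If $\lambda\in\mathcal L$ and $\lambda^2$ is null for $D$, then $\lambda=0$.
\end{lemma}

\begin{proof}
Let $u=1$ and $Q=\sum_{i\le j}q_{ij}y_iy_j$. Each test word below consists of a prefix, a short window $K$ and a suffix. Raising a digit of the prefix or suffix gives the value zero. So a test yields a linear equation in the $q_{ij}$ within the window, whose sites we number from $1$. In words, exponents denote repetition.

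\emph{The family $\DY$.} Use the words $01^sK1^t$. The prefix leads to $c$. The windows give
\[
\begin{array}{ll}
K=000:&q_{12}-q_{13}+q_{23}+q_{22}=0,\\
K=0100:&q_{13}-q_{14}-q_{24}-q_{34}-q_{33}=0,\\
K=0010:&q_{12}+q_{13}+q_{14}-q_{23}-q_{24}=0,\\
K=002100:&q_{14}=q_{24},\\
K=021000:&q_{35}=q_{36}.
\end{array}
\]
Now slide the window, keeping away from the ends. By the last two equations, all $q_{i,i+2}$ and $q_{i,i+3}$ have one value $\gamma$. The second gives $q_{i,i+1}+q_{ii}=-\gamma$, and then the first gives $q_{i,i+1}=2\gamma$. The third gives $\gamma=0$. Hence $q_{ii}=0$.

\emph{The family $\DPW$.} Use the prefixes $10(20)^s$, and $101(20)^s$ with $s\ge1$. They lead to $\pm[1]$. The suffixes $1^t111$ and $1^t201$ induce independent functionals on $\langle[0],[2]\rangle$, so we may read off either coefficient at the end of the window. For $K=0010,0100,1000$, the coefficient of $[2]$ gives
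\[
q_{14}=0,\qquad q_{14}-q_{24}=0,\qquad q_{14}+q_{24}-q_{34}=0.
\]
So $q_{ij}=0$ for $1\le j-i\le3$, away from the ends. For $K=0100$, the coefficient of $[0]$ now reduces to $-q_{33}=0$.

\emph{The family $\RT$.} Use the words $1^sK1^t$. Subtract the test with $K=10K'$ from that with $K=01K'$. For $K'=1000,0100,0010,0001$, we find that
\begin{gather*}
q_{14}+q_{15}-q_{16},\qquad q_{13}+q_{14}+q_{15}-q_{16},\\
q_{13}+q_{14}+q_{15}+q_{16},\qquad -q_{13}-q_{14}+q_{15}
\end{gather*}
all vanish. So $q_{ij}=0$ for $2\le j-i\le5$, away from the ends. The sum of the tests $K=00010$ and $K=00001$ now gives $q_{34}=0$, and then $K=0000$ gives $q_{22}+q_{33}=0$. On four consecutive sites, $Q$ is therefore a multiple of $y_1^2-y_2^2+y_3^2-y_4^2$. This multiple is zero because $Q$ has rank at most $3$.

This proves (i). For (ii), apply \eqref{factor} with one deleted pair. The shortest tests above fit into the remaining $m-2$ sites, because $m\ge9$, and $m\ge11$ for $\DPW$. The pair can be put anywhere. So the equations hold for every window on the unrolled circle, where the substitution $y_j\mapsto u^jy_j$ makes sense. Hence every $y_i^2$ has coefficient zero in $\lambda^2$.
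\end{proof}

\begin{proof}[Proof of Theorem~\ref{paley}]
By \eqref{Pnull}, $y_0^2$ is null for $P$. If $L(D)=P$, then by \eqref{inv} the square of the nonzero linear form $y_0\circ L$ is null for $D$. This contradicts Lemma~\ref{quad}(ii).
\end{proof}

\subsection{Mutual inequivalence}
We enlarge $C_0$ so that $C_0\ge5$.

\begin{lemma}\label{plane}
Let $\beta,\beta'$ be both zero or both nonzero. If the sites $i,i+1,i+2$ are at distance at least $C_0$ from the ends of a segment, then
\[
F=(y_i+\beta y_{i+1})^2(y_{i+1}+\beta'y_{i+2})^2
\]
is not null on it.
\end{lemma}

\begin{proof}
Let $u=1$. In each family, $\theta$ is nonzero on the words $01^s0\,122\,01^t01$. This settles the case $\beta=\beta'=0$. Otherwise write monomials as words on the three sites. Modulo cubes,
\begin{align*}
F&=(220)-\beta'(211)+\beta'^2(202)\\
&\qquad+\beta\beta'(121)-\beta\beta'^2(112)+\beta^2\beta'^2(022),\\
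y_{i+1}F&=-\beta'\big((221)-\beta'(212)+\beta\beta'(122)\big).
\end{align*}
For $\DY$ and $\DPW$, replacing $122$ by $221$ or $212$ in the word above gives the value zero. So $F$ is not null.

For $\RT$, a test can enter and leave the three sites at any chosen levels. Suppose that $F$ is null. From $y_{i+1}F$ we get $1-\beta'-\beta\beta'=0$. Testing $F$ from level $0$ to level $1$ gives $1-\beta'+\beta'^2-\beta\beta'-\beta\beta'^2=0$, so $\beta=1$. Testing $F$ from level $1$ to level $2$ then gives $\beta'^2=0$, a contradiction.
\end{proof}

Call a $3$-dimensional subspace $U\subseteq\mathcal L$ \emph{null} if all products of six of its elements are null for $D$. Since $T_{222}=0$, the space $\langle y_0,y_1,y_2\rangle$ is null. The \emph{column} $v_j$ of $U$ is the functional on $U$ taking the coefficient of $y_j$.

\begin{lemma}\label{far}
There is an absolute constant $C$ such that three columns of a null subspace at mutual distances at least $C$ are linearly dependent.
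\end{lemma}

\begin{proof}
For $C$ large, we can cut the circle into three segments, each containing one of the three sites $i,j,l$ at distance at least $C_0$ from its ends. Suppose that the columns are independent. Let $\mu,\nu,\omega$ be the dual basis of $U$, and put $F=\mu^2\nu^2\omega^2$. Then $y_i^2y_j^2y_l^2$ has coefficient $1$ in $F$.

The part of $\bar F$ of degree $2$ in each segment lies in the tensor product of the spaces $\mathrm{Sym}^2(U|_W)$, where $W$ runs over the segments. All elements of these spaces have rank at most $3$. By Lemma~\ref{quad}(i), on each space the coefficient of the relevant square is a linear combination of tests. So by \eqref{factor} the coefficient of $y_i^2y_j^2y_l^2$ is zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mutual}]
We know that $b=0$. Suppose that there are counterexamples $D'=L(D)$ for infinitely many $m$. We pass freely to subsequences, and \emph{bounded} means bounded independently of $m$. Let $\rho,\rho'$ be the generators attached to $D,D'$. By \eqref{inv},
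\[
U=\langle L,\ \rho'L,\ \rho'^2L\rangle
\]
is null for $D$. Here products of $\rho$, $\rho'$ and maps named by capital letters are compositions, taken in the ring $\bigoplus_j\F_q\rho^j$ of additive maps of $\F_q$.

Call a nonzero element of this ring \emph{local} if its support lies in an arc of bounded length. Its \emph{width} is then the distance between its extreme sites. The extreme terms of a product cannot cancel, so a product of local elements is local, and widths add.

\emph{Step 1: two types of maps.} We may assume that the size of the support of $L$ is either bounded or tends to infinity. In the first case call $L$ \emph{sparse}. We may then write $L$ as a sum of local \emph{clusters} whose mutual distances tend to infinity.

Suppose that $L$ is not sparse. Fix three independent columns. Take nonzero columns $v_j,v_{j'}$ at distance at least $2C$ from them and from each other. Two of the fixed columns, $v_s$ and $v_t$, form a basis with $v_j$. By Lemma~\ref{far}, $s$ and $t$ are within distance $C$. For the same reason, every column at distance at least $C$ from $s,t,j$ lies in
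\[
\langle v_j,v_s\rangle\cap\langle v_j,v_t\rangle=\langle v_j\rangle.
\]
This includes $v_{j'}$, so we can repeat the argument with $j'$. Hence all columns outside a bounded arc $I$ are proportional. Therefore the elements of $U$ supported in $I$ form a plane $U_0$, and every other element of $U$ has unbounded support.

Choose $c\in\F_q$ so that $M=(\rho'-c)L$ vanishes at some site of the support of $L$ outside $I$. Then $M\in U_0$ and $c\ne0$. The element $\rho'M$ lies in $U$ and has bounded support. Thus
\begin{equation}\label{dense}
M\ne0,\qquad M\text{ and }\rho'M\text{ are both supported in }I.
\end{equation}

\emph{Step 2: $\rho'=\rho$.} Suppose not. Replacing $L$ by $L^{-1}$ if necessary, let $D'$ be of type $\RT$. Then $\rho'^2=\rho$, and $\rho'$ shifts sites by $h=(m+1)/2$. The arcs $I$ and $I+h$ are disjoint, so \eqref{dense} is impossible and $L$ is sparse.

In the order of sites given by $\rho'$, choose a site $i$ of the support of $L$ followed by a gap of unbounded length. The columns at $i,i+h,i+1$ form a nonsingular triangular matrix. Let $\mu,\omega,\nu$ be the dual basis. The coefficient of $y_i^2y_{i+1}^2$ in the null form $\mu^2\nu^2\omega^2$ is $\omega^2$, and the variables $y_{i+2},\dots,y_{i+7}$ do not occur in this form.

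Multiply it by a monomial whose word, starting at $i$, is $00\,z\,22\,w$. Here $z=00$ for $\DY$, $z=1001$ for $\DPW$, and $w$ is arbitrary. By Table~\ref{tab}, $z22$ can be read only from $d$, respectively $[6]$, and this state can be reached in two steps only by $22$. So $\Theta_D$ takes the value $\pm\theta(y^z)\theta(\omega^2y^w)$ on the product. As $\theta(y^z)\ne0$, the form $\omega^2$ is null on the segment of $w$. But it contains $y_{i+h}^2$, contrary to Lemma~\ref{quad}(i).

\emph{Step 3: $L$ and $L^{-1}$ are sparse.} By symmetry it suffices to treat $L$. Suppose that $L$ is not sparse. We first show that $M=(\rho-c)L$ has width at most $1$.

If $L^{-1}$ is sparse, then $ML^{-1}=\rho-c$ forces $L^{-1}$ to have one cluster, and the claim follows since widths add. Otherwise Step 1 gives a local $M'=(\rho-c')L^{-1}$. Divide to get $M'=N(\rho-c)+R$, where $N$ is local or zero and $R$ has at most one term. Then $\rho-c'=NM+RL$. Since $L$ is not sparse, $R=0$, and the claim follows again.

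Let $\mu,\nu,\lambda$ be $M,\rho M,L$, viewed as linear forms. Then $\mu^2\nu^2$ is a nonzero multiple of a form in Lemma~\ref{plane}. Cut the circle into two segments, one containing its three sites and the other a site of the support of $\lambda$, all far from the ends. By Lemmas~\ref{plane} and \ref{quad}(i), some test on the first segment is nonzero on $\mu^2\nu^2$, and some test on the second is nonzero on $\lambda^2$. Their product is nonzero on $\mu^2\nu^2\lambda^2$, although $U$ is null. This is a contradiction.

\emph{Step 4: $L$ has one term.} The three columns starting at the first site of a cluster are independent. So by Lemma~\ref{far}, $L$ has at most two clusters, and so has $L^{-1}$. If either has one cluster, then $L^{-1}L=1$ shows that both have one cluster, of width zero.

Suppose instead that $L=M_1+M_2$ and $L^{-1}=N_1+N_2$, with clusters near the sites $m_1,m_2$ and $n_1,n_2$. The sums $N_1M_1+N_2M_2$ and $N_1M_2+N_2M_1$ have disjoint supports. So one is $1$ and the other is $0$. Hence
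\[
n_1+m_1\equiv n_2+m_2,\qquad n_1+m_2\equiv n_2+m_1\pmod m,
\]
up to bounded errors. It follows that $2(m_1-m_2)$ and $2(n_1-n_2)$ are bounded modulo $m$. Then $L$ and $L^{-1}$ are both local with respect to the generator $\tau$ with $\tau^2=\rho$. Their widths with respect to $\tau$ add up to zero, a contradiction.

\emph{Step 5: conclusion.} We have shown that $L$ is a field automorphism followed by multiplication by some $c\in\F_q^*$. As $D$ is Galois invariant, $D'=cD$. Therefore
\[
\Theta_{D'}(y^k)=\Theta_D(y^k)\prod_j\rho^j(c)^{k_j}.
\]
The word $22101^s01$ has a nonzero value for $\DPW$ and the value zero for $\DY$. With Step 2, this puts $D$ and $D'$ in the same family, say with parameters $u$ and $u'$.

The words $2201^s01111$ and $2201^s02011$ have nonzero values. Their ratio is $u$ times a constant depending only on the family. Comparing these ratios for $D$ and $D'$ gives $\rho(c)/c=uu'$. The left side is a square and $-1$ is not. So $u=u'$ and $c=\pm1$. Since $-D\ne D$, we have $c=1$. Thus our sequence contains no counterexample with $m$ large.
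\end{proof}

\subsection{Arbitrary two-to-one polynomials}\label{arb}
Now $p$ is any odd prime and $y_j=y^{p^j}$. Step 2 below adapts Yu's argument \cite{Yu} that the permanent rank of a matrix is at least half its rank.

\begin{proof}[Proof of Theorem~\ref{general}]
Put $D=\varphi(\F_q)\setminus\{0\}$. If $\varphi=A(h^2)$, then $D=A(P)$ by counting. Conversely, let $D=L(P)+b$. Since $d<q-1$, we have $\sum_x\varphi(x)=0$, which gives $b=0$. Put $z_j=y_j\circ L^{-1}$. By \eqref{inv} and \eqref{Pnull}, the null forms for $D$ are those in the ideal $(z_0^{e+1},\dots,z_{m-1}^{e+1})$. Let
\[
K=4d^2,\qquad n=(2K+1)(K+1)<m,\qquad U=\langle y_0,\dots,y_{n-1}\rangle.
\]

\emph{Step 1: a product of more than $e(n+2d^2)$ elements of $U$ is null.} Identify words with integers in base $p$. For $k<q-1$ we have $\sum_yf_D(y)y^k=\sum_x\varphi(x)^k$, and this is zero if $k$ has weight less than $em$. Consider the matrix with entries
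\[
\sum_x\varphi(x)^{k'+p^nk''}\qquad(0\le k'<p^n,\quad0\le k''<p^{m-n}).
\]
It factors through the matrix with entries $\sum_xx^{i+p^nj}$, where $0\le i\le d(p^n-1)$ and $0\le j\le d(p^{m-n}-1)$. Such an entry is nonzero only if $i+p^nj=t(q-1)$ with $1\le t\le d$. Each $t$ allows at most $d$ values of $i$. So the rank is at most $d^2$.

Take words of weight $em$ with $\Theta_D(y^k)\ne0$ and with distinct partial weights $k_0+\dots+k_{n-1}$. They give a nonsingular triangular submatrix, so there are at most $d^2$ of them. The cyclic shifts of one such word also have nonzero values. Their partial weights have mean $en$, and consecutive ones differ by at most $2e$. So none exceeds $en+2ed^2$, which proves the claim.

\emph{Step 2: a short relation between the $y_j$ and the $z_j$.} Let $\ell_j$ be the functional on $U$ taking the coefficient of $z_j$. Choose a set $J$ of $n$ sites such that the $a_j=\ell_j$, $j\in J$, are independent. Let $(\lambda_j)_{j\in J}$ be the dual basis of $U$. For multi-indices $r,s$ of equal weight,
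\[
r!\,[z^r]\lambda^s=s!\,[a^s]\ell^r,
\]
since both sides are the same permanent. By Step 1, a product $\ell^r$ with all $r_j\le e$ that is nonzero modulo the $a_j^p$ has degree at most $e(n+2d^2)$.

Among the products $\prod_{j\notin J}\ell_j^{r_j}$ with $r_j\le e$ that are nonzero modulo the $a_j^{e+1}$, take one, $F$, of largest degree. Then $F\prod_{j\in J}a_j^e$ is nonzero modulo the $a_j^p$, so $\deg F\le2ed^2$. Hence at most $2d^2$ of the $r_j$ equal $e$. All the other $\ell_j$, $j\notin J$, annihilate $F$ modulo the $a_j^{e+1}$.

Fix a monomial order. The leading variable of an annihilating linear form has exponent $e$ in the leading monomial of the reduction of $F$. So these linear forms span a space of dimension at most $2d^2$. Altogether, the $\ell_j$ with $j\notin J$ have rank at most $K$. Thus
\[
W=U\cap\langle z_j:j\in J\rangle\qquad\text{has dimension at least }n-K.
\]

Raising to the $p$th power shifts both bases. The space $W$ and its shift lie in $\langle y_0,\dots,y_n\rangle$, so they meet in dimension at least $n-2K-1$. Hence $|J\cap(J+1)|\ge n-2K-1$, and $J$ consists of at most $2K+1$ runs. One run contains $K+1$ consecutive sites, and the span of their $z_j$ meets $W$ nontrivially.

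This gives a relation, whose coefficients can be taken in $\F_q$. Shift it, and compose $L$ with a field automorphism, which preserves $P$. We obtain separable additive polynomials $A_0,B_0$ of degree at most $p^n$ with
\[
B_0(L(z))=A_0(z)\qquad(z\in\F_q).
\]

\emph{Step 3: a parametrization.} Counting coefficients over $\F_p$ gives nonzero additive polynomials $G_1,H_1$ of degree at most $p^n$ with $B_0\circ G_1=A_0\circ H_1$. After cancelling a common inner factor $x^{p^i}$, both are separable. The map $G_1-L\circ H_1$ sends $\F_q$ into the roots of $B_0$. So its kernel has index at most $p^n$.

A subgroup of $(\F_q,+)$ is the image of a separable additive polynomial whose degree is its index. Composing with this polynomial gives separable additive $G,H\in\F_q[x]$ of degree at most $p^{2n}$ with
\[
G(w)=L(H(w))\qquad(w\in\F_q).
\]

\emph{Step 4: the curve.} The curve $\varphi(x)=G(w)$ is smooth and has a rational point with $w=0$. Its geometric component $X$ through this point is therefore defined over $\F_q$. At every rational point of $X$, the value $H(w)=L^{-1}(\varphi(x))$ is a square.

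Suppose that $H(w)$ is not a square in $E=\overline{\F}_p(X)$. For a nonsquare $\nu\in\F_q$, the cover $t^2=\nu H(w)$ of $X$ is then absolutely irreducible, of degree at most $\Delta=dp^{4n}$. By Weil's bound it has at least $q+1-2\Delta^2\sqrt q$ rational places. At most $2\Delta$ of them lie at infinity or have $t=0$. This is a contradiction once $m$ is large in terms of $d$. So $H(w)$ is a square in $E$.

The extension $E/\overline{\F}_p(x)$ is Galois. Its group $N\subseteq\ker G$ acts by translating $w$. It is abelian and unramified at all finite places. Since the projective line has no nontrivial unramified cover, it is totally ramified at infinity. Hence the integral closure of $\overline{\F}_p[x]$ in $E$ has only constant units.

For $a\in N$, both $H(w)=s^2$ and its conjugate $H(w)+H(a)=s'^2$ are squares. If $H(a)\ne0$, then $s'+s$ and $s'-s$ are units, so $s$ is constant, which is false. Thus $H$ vanishes on $N$.

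Let $V=\prod_{a\in N}(x-a)$, which is defined over $\F_q$. Then $G=A\circ V$ and $H=B\circ V$ with $A,B$ separable and additive, and $v=V(w)$ lies in $\F_q[x]$. Now $B(v)$ is a square in $E$, which has odd degree over $\overline{\F}_p(x)$. So $B(v)$ is a square in $\overline{\F}_p[x]$. Its factors $v$ and $B(v)/v$ are coprime. Hence $v=ch^2$ with $c\in\F_q^*$ and $h\in\F_q[x]$, and $\varphi=A(ch^2)$. The additive polynomial $A(cx)$ takes more than $q/2$ values on $\F_q$, so it is a permutation.
\end{proof}

\section{Concluding remarks}\label{end}
Together with the computations in \cite{DPW}, Theorem~\ref{paley} shows that the sets of Theorem~\ref{known} are inequivalent to the Paley difference sets for every odd $m\ge5$. This range is best possible, since $\DY(u)$ and $\RT(u)$ are equivalent to $P$ for $m=3$ \cite{DWX}. The following problems remain.
\begin{enumerate}
\item Theorem~\ref{mutual} falls short of the conjectures of \cite{DWX,DPW} by finitely many $m$, and we have not made its bound explicit. Prove the mutual inequivalence of the six sets for the remaining $m$.
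\item Extend Theorem~\ref{general} to pairs of polynomials: when do two two-to-one polynomials of bounded degree give equivalent skew Hadamard difference sets?
\item Our results say nothing about the conjecture that an abelian group containing a skew Hadamard difference set is elementary abelian. Is there a useful analogue of $\Theta_D$ for groups of larger exponent?
\end{enumerate}

\end{document}
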